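\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{keylemma}[lemma]{Key Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\ta}{\tilde a}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\FP}[2]{[\![#1,#2]\!]}

\title{Macdonald's Duality and Evaluation Conjectures\\
via Newton Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Macdonald attached to every root system a family of symmetric
orthogonal polynomials with parameters $q,t$ [M1]. He conjectured a
product formula for their values at the point $t^{\rho}$, and a
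symmetry exchanging the index of a polynomial with its argument.
Cherednik proved both statements in [C3]. This paper gives a short
proof of the Main Theorem of [C3], for all reduced root systems at
once and for indeterminate parameters.

For general root systems we know of two earlier approaches. The first
rests on the duality anti-involution of the double affine Hecke
algebra. Its existence is a theorem in its own right, proved by a case
analysis in [M3], topologically in [I], and algebraically in [H]. It
comes on top of the structure theory of affine Hecke algebras, and the
product formula is then obtained from shift operators [C3] or from the
non-symmetric polynomials [C4, M3]. The second approach, due to Chalykh
[Ch], needs no Hecke algebras. For $t$ an integral power of $q$, it
establishes the existence, uniqueness and bispectral symmetry of a
Baker--Akhiezer function, from which the polynomials are recovered.

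In type $A$ there is a much easier way. Koornwinder obtained the
symmetry by an induction based on interpolation (see [M2, VI.6]), and
van Diejen carried this over to the self-dual case of type $BC$ [D].
Okounkov [O2] gave a concise version in type $A$: the interpolation
polynomials are orthogonal for Cherednik's Fourier pairing, so the
pairing is symmetric. These proofs use explicit complete systems of
difference operators, and Koornwinder's method has been regarded as not
extending to other root systems (see the introduction of [Ch]).

We show that it does extend. The interpolation argument needs only one
triangular identity, formula \eqref{plan} below, and the Newton basis
for any ordering of the weights by height will serve. The identity
comes from multiplying out a product of rank one operators along a
walk through alcoves. We never need to know that this product is
independent of the walk, or that two such products commute. Thus the
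braid relations, Bernstein's theorem on the center, the
anti-involution, shift operators, intertwiners and the specialization
$t=q^k$ all drop out. Apart from the definitions, the proof assumes
only textbook facts on root systems and affine Weyl groups.

\medskip
\emph{The duality-evaluation theorem.}
We follow the notation of [C3]. Let $R\subset\R^n$ be a reduced
irreducible root system with $(\alpha,\alpha)=2$ for long $\alpha$, let
$W$ be its Weyl group, and let $w_0$ be the longest element. The roots
of the dual system $R^\vee$ are written
$a=\alpha^\vee=2\alpha/(\alpha,\alpha)$, so that $a^\vee=\alpha$. We
write $a>0$ for $a\in R^\vee_+$. Let $a_1,\dots,a_n$ be the simple roots
of $R^\vee$ and $A_+=\sum\Z_{\ge0}a_i$. Let
$B=\{b:(b,\alpha)\in\Z\text{ for }\alpha\in R\}$, and let $B_+$, $B_-$
be its dominant and antidominant cones.

Put $q_a=q^{(a,a)/2}$, and let $t_a$ be indeterminates depending only
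on the length of $a$. The ground field is $K=\C(q^{1/m},t^{1/2})$, where
$m(B,B)\subset\Z$. The algebra $K[x]$ has basis $x_b$ $(b\in B)$, with
$x_bx_c=x_{b+c}$. Its elements are functions on the torus
$\operatorname{Hom}(B,K^\times)$, which contains the points $q^c$
$(c\in B)$ and $t^{\pm\rho}$ given by
\[
x_b(q^c)=q^{(b,c)},\qquad
x_b(t^{\pm\rho})=\prod_{a>0}t_a^{\pm(b,a^\vee)/2}.
\]
One has $x_{a_i}(t^\rho)=t_{a_i}$ and $w_0(t^{-\rho})=t^\rho$. We
abbreviate $z_c=q^ct^{-\rho}$.

The weight function is the Laurent series
\begin{equation}
\mu=\prod_{a>0}\prod_{i\ge0}
\frac{(1-q_a^ix_a)(1-q_a^{i+1}x_a^{-1})}
     {(1-t_aq_a^ix_a)(1-t_aq_a^{i+1}x_a^{-1})}
\end{equation}
with coefficients in $\C[t][[q]]$. Let $\langle\ \rangle$ denote the
constant term, and let $*$ be the involution of $K[x]$ inverting
$q^{1/m}$, the $t_a^{1/2}$ and all $x_b$. Set
\begin{equation}
\langle f,g\rangle=\langle\mu fg^*\rangle/\langle\mu\rangle
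\qquad(f,g\in K[x]).
\end{equation}
This pairing takes values in $K$, because the coefficients of
$\mu/\langle\mu\rangle$ are rational in $q,t$ [M3, \S5.1]. We call $f$
\emph{orthogonal} to $U$ if $\langle f,U\rangle=0$.

For $b\in B_-$ let $m_b=\sum_{c\in W(b)}x_c$. Since $\mu=1$ at $t=1$,
the pairing is non-degenerate on the span of any finite set of the
$x_b$, or of the $m_b$. For $b,c\in B_-$ write $c\succ b$ if
$0\ne c-b\in A_+$. The \emph{Macdonald polynomial} $p_b$ is the unique
element with
\begin{equation}\label{def}
p_b-m_b\in\sum_{c\succ b}Km_c,\qquad
\langle p_b,m_c\rangle=0\quad\text{for }c\succ b.
\end{equation}
The $p_b$ form a basis of $K[x]^W$. Finally, put
\begin{equation}\label{kappa}
\kappa_b=x_b(t^\rho)\prod_{a>0}\ \prod_{0\le j<-(b,a^\vee)}
\frac{1-q_a^jt_ax_a(t^\rho)}{1-q_a^jx_a(t^\rho)}.
\end{equation}

\begin{main}
For all $b,c\in B_-$,
\begin{gather}
p_b(t^{-\rho}q^c)\,p_c(t^{-\rho})=p_c(t^{-\rho}q^b)\,p_b(t^{-\rho}),
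\label{dual}\\
p_b(t^{-\rho})=p_b(t^\rho)=\kappa_b
=x_b(t^\rho)\prod_{a>0}\prod_{j\ge0}
\frac{(1-q_a^jx_a(t^\rho q^{-b}))(1-t_aq_a^jx_a(t^\rho))}
     {(1-t_aq_a^jx_a(t^\rho q^{-b}))(1-q_a^jx_a(t^\rho))}.
\label{eval}
\end{gather}
\end{main}

In \eqref{eval} the first equality follows from the $w_0$-invariance of
$p_b$. The last is a cancellation, since
$x_a(q^{-b})=q_a^{-(b,a^\vee)}$. It remains to prove \eqref{dual} and
$p_b(z_0)=\kappa_b$.

Let $l(c)=\sum_{a>0}|(c,a^\vee)|$. In Sections 1 and 2 we show that,
for $b,c\in B_-$,
\begin{equation}\label{plan}
m_c(z_b)\,p_b(z_0)=\kappa_c\,p_b(z_c)
+\sum_{d\in B_-,\ l(d)<l(c)}k_{cd}\,p_b(z_d),
\end{equation}
with coefficients $k_{cd}$ \emph{independent of} $b$. Section 3 deduces
the theorem by linear algebra, and Section 4 records a by-product. The
variants mentioned after the theorem in [C3] (non-reduced systems, and
the weight function with every $q_a$ replaced by $q$) are not treated.

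Several ingredients are known, although we prove everything we use.
The $T_i$ below are the Demazure--Lusztig operators. The $Y_c$ and $L_c$
are Cherednik's operators. Their unitarity, triangularity, eigenvalues
and leading coefficients go back to [C1, C2], and the pairing
$\FP{\ }{\ }$ is from [C3]. Expansions over folded alcove walks are used
in [RY], and walks confined to the dominant chamber in [Y]. The closest
earlier work is [O2], whose idea Section 3 follows. What we add is the
direct derivation of \eqref{plan}, and the observation that it suffices
for every root system.

\section{Affine roots and reflection operators}

For $a\in R^\vee$ and $k\in\Z$, the \emph{affine root} $\ta=[a,k]$ is the
function $y\mapsto(a^\vee,y)+k$ on $\R^n$. Its zero set is a
\emph{wall}, and $s_{\ta}$ is the reflection in that wall. We put
$x_{\ta}=q_a^kx_a$. Let
\[
\Delta=\{y:0<(\alpha,y)<1\text{ for }\alpha\in R_+\}
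\]
be the fundamental alcove, and write $\ta>0$ if $\ta$ is positive on
$\Delta$. The simple affine roots are $\ta_i=[a_i,0]$ for $1\le i\le n$
and $\ta_0=[-\theta^\vee,1]$, where $\theta$ is the highest root of $R$.
Their reflections are $s_0,\dots,s_n$, and $s_i$ permutes the positive
affine roots other than $\ta_i$.

The extended affine Weyl group $\widehat W$ consists of the maps
$y\mapsto w(y)+c$ with $w\in W$, $c\in B$. Such a map acts on the torus by
$z\mapsto q^cw(z)$. On functions, either on $\R^n$ or on the torus, we
set $g(f)=f\circ g^{-1}$. Let $\tau_c$ be the translation $y\mapsto y-c$.
Then
\[
(\tau_cf)(z)=f(q^cz),\qquad g(x_{\ta})=x_{g(\ta)},\qquad
s_{\ta}(x_b)=x_b\,x_{\ta}^{-(b,a^\vee)}.
\]
The action of $\widehat W$ commutes with $*$ and preserves constant terms.

We recall the following from [B, Ch.~V--VI] or [M3, \S2.2]. Let $\Pi$ be
the stabilizer of $\Delta$ in $\widehat W$, and let $l(g)$ be the number
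of walls separating $\Delta$ from $g\Delta$. Then $l(g)$ is the least $l$
for which $g=s_{i_1}\cdots s_{i_l}\pi$ with $\pi\in\Pi$. For such a
reduced word, the roots
\begin{equation}\label{crossed}
\ta^j=s_{i_1}\cdots s_{i_{j-1}}(\ta_{i_j}),\qquad 1\le j\le l,
\end{equation}
are exactly the affine roots positive on $\Delta$ and negative on
$g\Delta$. When $g=\tau_c$, each $a>0$ contributes the following roots
to this list, where $r=(c,a^\vee)$:
\begin{equation}\label{list}
[a,0],\dots,[a,r-1]\ \text{ if }r>0,\qquad
[-a,1],\dots,[-a,-r]\ \text{ if }r<0.
\end{equation}
In particular $l(\tau_c)=l(c)$. This number is constant on $W$-orbits.

Now set
\[
\vp_{\ta}=\frac{1-t_ax_{\ta}}{1-x_{\ta}},\qquad\text{so that}\qquad
\mu=\prod_{\ta>0}\vp_{\ta}^{-1}.
\]
We write $\vp_i,t_i$ for the function and the parameter belonging to
$\ta_i$, and define
\[
T_i=1+\vp_i\,(s_i-1),\qquad 0\le i\le n.
\]
These operators act in $K[x]$, because $1-x_{\ta_i}$ divides $s_if-f$.
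Clearly $T_if=f$ if and only if $s_if=f$. We call an operator
\emph{unitary} if it preserves $\langle\ ,\ \rangle$.

\begin{lemma}\label{unitary}
One has $T_i^{-1}=1+t_i^{-1}\vp_i\,(s_i-1)$. The operators $T_i$ and
$\pi\in\Pi$ are unitary.
\end{lemma}

\begin{proof}
Let $S=\vp_i\,(s_i-1)$. From $\vp_i+s_i(\vp_i)=1+t_i$ we get
$S^2=-(1+t_i)S$, which gives the inverse. Since $\vp_i^*=t_i^{-1}\vp_i$,
it follows that $(T_ig)^*=T_i^{-1}(g^*)$.

Let $\mu_i$ be the product $\mu$ with the factor $\vp_i^{-1}$ omitted.
It is $s_i$-invariant, so
\[
\langle\mu\,(Sf)\,h\rangle=\langle\mu_i\,(s_if-f)\,h\rangle
\]
is symmetric in $f$ and $h$. Therefore
$\langle\mu\,(T_if)\,(T_i^{-1}g^*)\rangle=\langle\mu fg^*\rangle$, and
$T_i$ is unitary. Finally, $\pi$ permutes the positive affine roots, so
it fixes $\mu$.
\end{proof}

The \emph{sign} of $\ta=[a,k]$ is the number $\ep=\pm1$ such that
$\ep a>0$. Put $\psi_{\ta}=\vp_{\ta}$ if $\ep=1$ and
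$\psi_{\ta}=t_a^{-1}\vp_{\ta}$ if $\ep=-1$, and let
\[
G_{\ta}=\psi_{\ta}+(1-\psi_{\ta})\,s_{\ta}.
\]
By Lemma \ref{unitary}, if $u\in\widehat W$ and $\ta=u(\ta_i)$ has sign
$\ep$, then
\begin{equation}\label{move}
u\,T_i^{\ep}=G_{\ta}\,u\,s_i.
\end{equation}
For $d,e\in B$, say that $e$ \emph{precedes} $d$ if $|e|<|d|$, or if
$|e|=|d|$ and $0\ne e-d\in A_+$. This is a partial order.

\begin{lemma}\label{triang}
Let $\ta=[a,k]$ have sign $\ep$, and let $d\in B$. Put $\lambda=t_a^\ep$
if $(d,\ep a)>0$, and $\lambda=1$ otherwise. Then $G_{\ta}x_d-\lambda x_d$
is a combination of monomials $x_e$, where $e$ precedes $d$ and lies on
the $a$-string from $d$ to $s_a(d)$.
\end{lemma}

\begin{proof}
Put $X=x_{\ta}^{\ep}$, a scalar multiple of $x_{\ep a}$, and
$r=(d,\ep a^\vee)$. For either sign,
$\psi_{\ta}-1=(1-t_a^\ep)X/(1-X)$. Hence
\[
\frac{G_{\ta}x_d}{x_d}=1+(\psi_{\ta}-1)(1-X^{-r})=
\begin{cases}
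1+(1-t_a^\ep)\sum_{0<j\le-r}X^j,& r\le0,\\[2pt]
t_a^\ep-(1-t_a^\ep)\sum_{0<j<r}X^{-j},& r>0.
\end{cases}
\]
The interior points of the string are shorter than $d$. The endpoint
$s_a(d)\neq d$ occurs only for $r<0$, and then $s_a(d)-d\in A_+$.
\end{proof}

\section{Difference operators}

For each $c\in B$ choose, once and for all, a reduced word
$\tau_c=s_{i_1}\cdots s_{i_l}\pi$. Let $\ep_j$ be the sign of the root
$\ta^j$ in \eqref{crossed}, and define
\begin{equation}\label{Y}
Y_c=x_c(t^{-\rho})\,T_{i_1}^{\ep_1}\cdots T_{i_l}^{\ep_l}\,\pi
   =x_c(t^{-\rho})\,G_{\ta^1}\cdots G_{\ta^l}\,\tau_c .
\end{equation}
The two expressions agree by repeated use of \eqref{move}. The first
shows that $Y_c$ is unitary, since the scalar factor is inverted by $*$.
The second shows that $Y_c$ is triangular. For $c\in B_-$ put
\[
L_c=\sum_{d\in W(c)}Y_d.
\]

\begin{proposition}\label{eigen}
For $b,c\in B_-$ one has $L_c\,p_b=m_c(z_b)\,p_b$. In particular, $L_c$
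preserves $K[x]^W$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the union of the orbits of $b$ and of all $b'\succ b$. It
is the set of weights of the irreducible module with lowest weight $b$.
So it contains with any $d$ the strings from $d$ to the $s_a(d)$, and its
longest elements form the orbit $W(b)$ [Hu, \S\S13.4, 21.3]. Order
$\Sigma$ linearly, refining precedence. Let $V^\circ$ be the span of the
$x_d$ with $d\in\Sigma\setminus W(b)$, which is an initial segment. By
Lemma \ref{triang}, the $G_{\ta}$ and the $Y_c$ are triangular in the
ordered basis $\{x_d:d\in\Sigma\}$.

\emph{The polynomial $p_b$ is orthogonal to $V^\circ$.} Let $p$ be the
unique element of $m_b+V^\circ$ orthogonal to $V^\circ$. For $1\le i\le n$
the unitary operator $T_i=G_{\ta_i}s_i$ maps $V^\circ$ onto itself and
fixes $m_b$. By uniqueness it fixes $p$. So $p$ is $W$-invariant and
satisfies \eqref{def}, that is, $p=p_b$.

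\emph{The $Y_c$ have common eigenvectors.} For $d\in W(b)$ let $U_d$ be
the span of the basis monomials before $x_d$. Let $E_d$ be the unique
element of $x_d+U_d$ orthogonal to $U_d$. For any $c\in B$ the unitary
operator $Y_c$ maps $U_d$ onto itself, so $Y_cE_d$ is orthogonal to $U_d$.
Hence $Y_cE_d=\lambda_c(d)E_d$, where $\lambda_c(d)$ is the diagonal entry
of $Y_c$ at $x_d$. Moreover $p_b$ is a combination of the $E_d$: a suitable
combination differs from $p_b$ by an element of $V^\circ$ orthogonal to
$V^\circ$, and such an element is zero.

\emph{The eigenvalues.} By \eqref{list}, the signs of the roots $\ta^j$
of the form $[\pm a,k]$ add up to $(c,a^\vee)$ for each $a>0$. So Lemma
\ref{triang} gives
\[
\lambda_c(d)=q^{(c,d)}\,x_c(t^{-\rho})
\prod_{a>0,\ (d,a)>0}t_a^{(c,a^\vee)}
=q^{(c,d)}\prod_{a\in\Phi}t_a^{-(c,a^\vee)/2},
\]
where $\Phi$ arises from $R_+^\vee$ by negating the roots with $(d,a)>0$.
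The set $\Phi$ consists of the roots positive on $v-d$, for a small
strictly dominant vector $v$. Thus $\Phi=w(R_+^\vee)$ for some $w\in W$
independent of $c$. Then $w^{-1}(d)$ is antidominant, so $d=w(b)$ and
$\lambda_c(d)=x_c(w(z_b))$.

Summing over the orbit of $c\in B_-$, we find $L_cE_d=m_c(z_b)E_d$ for
every $d\in W(b)$. The same therefore holds for $p_b$.
\end{proof}

\begin{keylemma}\label{key}
For $c\in B_-$ there are $k_{cd}\in K$ such that, for all $f\in K[x]^W$,
\[
(L_cf)(z_0)=\kappa_c\,f(z_c)+\sum_{d\in B_-,\ l(d)<l(c)}k_{cd}\,f(z_d).
\]
\end{keylemma}

\begin{proof}
Write $T_i^{\pm1}=(1-\gamma\vp_i)+\gamma\vp_is_i$, where $\gamma=1$ or
$t_i^{-1}$, and multiply out the first expression \eqref{Y} for each
$Y_d$, $d\in W(c)$. Every term has the form $h\,g$. Here $g\in\widehat W$
is obtained from the word for $\tau_d$ by deleting some (possibly none) of
the letters $s_i$. The function $h$ is a constant times a product of
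factors $\vp_{\ta}$ and $1-\gamma\vp_{\ta}$. A retained letter $s_i$
contributes $\vp_{u(\ta_i)}$, where $u$ is the product of the retained
letters to its left. No factor has a pole at $t^{\pm\rho}$, because
$x_a(t^\rho)$ is a non-constant monomial in $t$.

Write $g=\tau_ew$ with $w\in W$. Then $g$ acts on $K[x]^W$ as $\tau_e$, and
the point $-e=g(0)$ lies in the closure of $g\Delta$. Collecting terms, we
get a finite sum
\begin{equation}\label{sum}
L_cf=\sum_{e\in B}h_e\,\tau_ef\qquad(f\in K[x]^W).
\end{equation}

(a) \emph{If $e\notin B_-$, then $h_e(z_0)=0$.} Take a term with this $e$.
As $u$ runs through the initial products of its retained letters, the
alcoves $u\Delta$ form a walk from $\Delta$ to $g\Delta$. Since $-e$ is not
dominant, the walk leaves the dominant chamber. Let $u\Delta\to us_i\Delta$
be its first step out. The root $u(\ta_i)$ is positive on $u\Delta$ and
vanishes on a wall of the chamber, so it equals $[a_j,0]$ for some
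$1\le j\le n$. Thus $h$ contains the factor
$(1-t_jx_{a_j})/(1-x_{a_j})$, which vanishes at $z_0=t^{-\rho}$.

(b) \emph{Let $c_+=w_0(c)$. If $e\in B_+$ and $h_e\ne0$, then $l(e)<l(c)$
or $e=c_+$. Moreover,}
\begin{equation}\label{top}
h_{c_+}=x_{c_+}(t^{-\rho})\prod_{a>0}\ \prod_{0\le k<(c_+,a^\vee)}
\vp_{[a,k]}.
\end{equation}
Take a term with $e\in B_+$. The $l(e)$ roots $[a,k]$ with $a>0$ and
$0\le k<(e,a^\vee)$ are positive on $\Delta$. They are negative at $-e$, and
hence on $g\Delta$. So $l(e)\le l(g)$. If a letter was deleted, then
$l(g)<l(c)$. If none was, then $e=d$, which forces $d=c_+$. For this one
term all the signs are $+1$, and \eqref{list} gives \eqref{top}.

(c) \emph{One has $h_{w_0(e)}=w_0(h_e)$.} The $\tau_e$ are pairwise
distinct ring homomorphisms from $K[x]^W$ to the field $K(x)$. By
Dedekind's lemma they are linearly independent over $K(x)$. Since $L_cf$ is
$W$-invariant by Proposition \ref{eigen}, it suffices to apply $w_0$ to
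\eqref{sum} and compare coefficients.

Now evaluate \eqref{sum} at $z_0$, noting that $(\tau_ef)(z_0)=f(z_e)$. By
(a), only $e\in B_-$ contribute. By (b) and (c), these satisfy $l(e)<l(c)$
or $e=c$, and $h_c(z_0)=h_{c_+}(t^\rho)$. To compute this value from
\eqref{top}, substitute $a\mapsto-w_0(a)$. This permutes $R_+^\vee$,
preserves $q_a$, $t_a$ and $x_a(t^\rho)$, and turns $(c_+,a^\vee)$ into
$-(c,a^\vee)$. As $x_{c_+}(t^{-\rho})=x_c(t^\rho)$, the result is
$\kappa_c$.
\end{proof}

Proposition \ref{eigen} and the Key Lemma with $f=p_b$ give \eqref{plan}.

\section{Duality and evaluation}

Choose a linear order $<$ on $B_-$ along which $l$ is non-decreasing. Each
element has finitely many predecessors. On $B_-$ the function $l$ agrees
with the linear form $-\sum_{a>0}(\,\cdot\,,a^\vee)$, which equals $-2$ on
each $a_i$. So $c\succ b$ implies $c<b$. Hence the space
\[
F_b=\sum_{c<b}Km_c
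\]
is also spanned by the $p_c$ with $c<b$, and $p_b\in m_b+F_b$.

\begin{lemma}\label{det}
For every finite set $S\subset B_-$, the determinant
$\det\big(m_b(z_c)\big)_{b,c\in S}$ is non-zero.
\end{lemma}

\begin{proof}
We have $m_b(z_c)=\sum_{d\in W(b)}q^{(d,c)}x_d(t^{-\rho})$. Here
$2(d,c)\le(b,b)+(c,c)$, with equality only if $d=c$, and therefore $b=c$.
So the coefficient of $q^{\sum_{b\in S}(b,b)}$ in the determinant is
$\prod_{b\in S}x_b(t^{-\rho})\ne0$.
\end{proof}

Apply the lemma to $\{c:c<b\}$ and to $\{c:c\le b\}$. It shows that there
is a unique \emph{Newton polynomial} $N_b\in m_b+F_b$ vanishing at all
$z_c$ with $c<b$, and that $N_b(z_b)\ne0$. The $N_b$ form a basis of
$K[x]^W$.

Define the \emph{Fourier pairing}, a $K$-bilinear form on $K[x]^W$, by
$\FP{m_c}{g}=(L_cg)(z_0)$. Proposition \ref{eigen} gives
\begin{equation}\label{four}
\FP{f}{p_b}=f(z_b)\,p_b(z_0)\qquad(f\in K[x]^W).
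\end{equation}

\begin{proof}[Proof of the Main Theorem]
Suppose that $g\in K[x]^W$ vanishes at all $z_c$ with $c<b$. Then
$\FP{F_b}{g}=0$ by the Key Lemma, and $\FP{g}{F_b}=0$ by \eqref{four}. Since
$N_b\equiv m_b\equiv p_b$ modulo $F_b$, the same two facts give
\begin{equation}\label{two}
\FP{N_b}{g}=\FP{m_b}{g}=\kappa_b\,g(z_b),\qquad
\FP{g}{N_b}=\FP{g}{p_b}=p_b(z_0)\,g(z_b).
\end{equation}

Take $g=N_b$. The two left sides coincide and $N_b(z_b)\ne0$, so
$p_b(z_0)=\kappa_b$. This proves \eqref{eval}.

Take $g=N_c$ with $c>b$. Then $g(z_b)=0$, so
$\FP{N_b}{N_c}=\FP{N_c}{N_b}=0$. Thus the pairing has a diagonal matrix in
the basis $\{N_b\}$, and it is therefore symmetric. By \eqref{four}, for all
$b,c\in B_-$,
\[
p_b(z_c)\,p_c(z_0)=\FP{p_b}{p_c}=\FP{p_c}{p_b}=p_c(z_b)\,p_b(z_0).
\]
This is \eqref{dual}.
\end{proof}

\section{An application}

The proof also yields an expansion in which the duality is visible term by
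term.

\begin{corollary}
For $b\in B_-$,
\[
\frac{p_b(x)}{p_b(t^{-\rho})}
=\sum_{c\le b}\frac{N_c(z_b)\,N_c(x)}{\kappa_c\,N_c(z_c)}.
\]
\end{corollary}

\begin{proof}
The coefficient of $N_c$ in $p_b$ is $\FP{N_c}{p_b}/\FP{N_c}{N_c}$. The
numerator is given by \eqref{four} and the denominator by \eqref{two}.
\end{proof}

This has the shape of Okounkov's binomial formula in type $A$ [O1, O2]. The
$N_c$ may depend on the chosen order, and we claim no closed formula or
extra vanishing property for them. The proof above needs neither.

\end{document}
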